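# Spatial Resonator Soliton Clusters with Prescribed Vacancies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hexagonal patterns in semiconductor microresonators can behave as assemblies of individually switchable solitons, and simulations have shown a few stable arrangements with missing spots. We prove that the field–carrier model of such a resonator, driven by a plane wave and without pinning, supports every finite hexagonal arrangement whose triangles are connected through their edges. The vacancies may be chosen freely, and no symmetry is required. Each arrangement is an exact, asymptotically stable solution that rests or moves rigidly. A spacing of order ln M suffices for M solitons, and two fixed address pulses write and erase single sites. A cluster of area 𝔸 therefore stores at least c𝔸/ln²𝔸 bits for all time. The theorem applies to any stable soliton with nondegenerate oscillating tails, and we prove that such solitons exist for slow carriers and large detuning.

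## I. Introduction: patterns as assemblies of solitons

A periodic pattern carries little information, because one period determines all the others. A pattern whose spots can be removed one at a time is a memory. Taranenko, Slekys and Weiss [1], building on [2], reported that the hexagons of a semiconductor microresonator cross over from the first kind to the second. They switched off single spots experimentally, and computed stable arrays with one and with three missing solitons. This leaves open which arrangements exist, how many there are, and whether they last.

The last question is the delicate one. In a driven resonator the forces between solitons are reciprocal only to leading order. Asymmetric soliton complexes can propel themselves [3], and the same forces strain a large cluster, whose long-wave deformations are soft.

Independent switching of semiconductor solitons was also demonstrated in [4]. The usual proposal for a memory pins the solitons with a modulated holding beam [5]. Storage without pinning has been analysed in one dimension [6]. In the plane, binding by oscillating tails is known from asymptotic theory and experiment [7,8]. Vladimirov, McSloy, Skryabin and Firth [9] derived the Bessel-function pair potential and studied clusters of up to four solitons. Rings and small clusters in other models are treated in [10,11].

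Rigorous reductions to equations for the positions exist for parabolic systems, given a stable pulse [12,13]. That of Zelik and Mielke [13] allows infinitely many pulses. For driven resonators, the closest theorem known to us is due to Bengel and de Rijk [14]. It gives stable, even multi-soliton states of the one-dimensional Lugiato–Lefever equation. For the planar Swift–Hohenberg equation, which is a gradient system, a computer-assisted proof gives a branch of hexagonally symmetric patches [15]. Here we treat planar, non-variational clusters of any size and prescribed shape, with a quantitative bound on the spacing.

We use the model of [1], with time rescaled:

$$
\begin{aligned}
\partial_tA&=A_{\rm in}-[1+a(1-N)+i(\theta-bN-\Delta)]A,\\
\partial_tN&=\gamma\,[-N+|A|^2(1-N)+d\Delta N],\qquad x\in\mathbb R^2 .
\end{aligned}\tag{1}
$$

Here $A$ is the field, $N$ the carrier density and $\theta$ the detuning. The drive $A_{\rm in}$ is constant, $a\ge0$ and $b$ measure the absorptive and refractive nonlinearities, and $\gamma,d>0$. A pump term $p<1$ in the second bracket is removed by the substitution $1-N\to(1-p)(1-N)$, which replaces $(a,b,\theta)$ by $((1-p)a,(1-p)b,\theta-bp)$. Pumping below transparency is therefore included.

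Section II supplies a single soliton with the properties we need. The main theorem is in Section III C.

## II. Proof of existence of a resonator soliton with slow carriers

With $u=(\operatorname{Re}A,\operatorname{Im}A,N)$, Eq. (1) reads

$$u_t=\Gamma\Delta u+f(u),\qquad \Gamma=\operatorname{diag}(J,\gamma d),$$

where $J$ is rotation by $90^\circ$ and $f$ is a cubic polynomial. It is locally well posed on $u_0+H^2(\mathbb R^2)$ for any constant state $u_0$.

Let $u_0+U$ be a stationary solution, with $U\in H^2$ radial and nonzero. Put $\mathcal L_\infty=\Gamma\Delta+f'(u_0)$ and $\mathcal L_1=\Gamma\Delta+f'(u_0+U)$, acting in $L^2$. We call the solution a **binding soliton** if the following hold.

- **(S1)** For some $\omega\in(0,\frac14]$, the spectrum of $\mathcal L_1$ in $\operatorname{Re}\lambda\ge-\omega$ is the eigenvalue $0$, with algebraic multiplicity two.
- **(S2)** The cubic $\det(\Gamma z+f'(u_0))$ has roots $\mu^2,\bar\mu^2,\nu^2$, where $\kappa=\operatorname{Re}\mu>0$, $\operatorname{Im}\mu\ne0$ and $\nu\ge2\kappa$.
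- **(S3)** Neither $\partial_1U$ nor $\psi_1$ is $O(e^{-3\kappa|x|/2})$. Here $\psi_1,\psi_2\in\ker\mathcal L_1^*$ are fixed by $\langle\psi_m,-\partial_nU\rangle=\delta_{mn}$.

Thus the soliton is linearly stable, its tails oscillate, and their leading amplitudes do not vanish. Translating Weyl sequences to infinity shows from (S1) that the spectrum of $\mathcal L_\infty$ lies in $\operatorname{Re}\lambda<-\omega$.

Let $Q$ be the positive radial ground state of $(1-\Delta)Q=Q^3$ in the plane. We use the following known facts [16].

- The operator $H_-=1-\Delta-Q^2$ is nonnegative, with kernel spanned by $Q$.
- The operator $H_+=1-\Delta-3Q^2$ has exactly one negative eigenvalue, and its kernel is spanned by $\partial_1Q,\partial_2Q$.
- Both have essential spectrum $[1,\infty)$, and $Q,-Q'\asymp r^{-1/2}e^{-r}$ at infinity.

**Proposition.** *Fix $a\ge0$ and $F>(1+a)\int Q^2/\int Q^3$. For sufficiently small $\varepsilon>0$, and all $0<\sigma,D\le\varepsilon^2$ and $0<\gamma\le\varepsilon^5$, Eq. (1) with*

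$$\theta=1/\varepsilon,\qquad b=1/(\varepsilon\sigma),\qquad d=\varepsilon D,\qquad A_{\rm in}=F\sqrt\sigma$$

*has a bright binding soliton.*

This auxiliary result makes the main theorem unconditional. Its first step follows the usual bifurcation from a nonlinear Schrödinger soliton, as in [17].

*Proof.* Put $\ell=1+a$, $A=\sqrt\sigma E$ and $N=\sigma V$, and measure lengths in units of $\sqrt\varepsilon$. Then

$$E_t=F-\tfrac i\varepsilon\mathcal HE,\qquad V_t=\gamma[D\Delta V-V+(1-\sigma V)|E|^2],$$

where $\mathcal H=H-i\varepsilon(\ell-a\sigma V)$ and $H=1-\Delta-V$. In this proof norms are in $L^2$, and constants depend only on $a,F$.

**Profile.** There is a constant state $E_0=-i\varepsilon F+O(\varepsilon^2)$, $V_0=O(\varepsilon^2)$. Let $E=E_0+e$, with $e$ in a bounded set of radial $H^2$ functions. The stationary carrier equation gives

$$V-V_0=(1-\sigma V_0)(1+\sigma|E|^2-D\Delta)^{-1}(|E|^2-|E_0|^2)=|E|^2-|E_0|^2+O(\varepsilon^2).$$

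The error estimate holds in $L^2$, also after differentiation in $e$, because $\|(1-D\Delta)^{-1}-1\|_{H^2\to L^2}\le D$. The field equation is

$$\mathcal He=(1-i\varepsilon a\sigma)(V-V_0)E_0,\tag{2}$$

that is,

$$(1-\Delta-|e|^2)e-i\varepsilon(\ell e-2F|e|^2+Fe^2)=O(\varepsilon^2).$$

Set $e=e^{i\varphi}(Q+q)$ with $\operatorname{Im}q\perp Q$, and divide by $e^{i\varphi}$. The leading linear part is $H_+\operatorname{Re}q+iH_-\operatorname{Im}q$. A contraction solves all components except the one along $iQ$, with $q=O(\varepsilon)$ continuous in $\varphi$. The remaining equation is

$$F\cos\varphi\int Q^3-\ell\int Q^2=O(\varepsilon).$$

By the intermediate value theorem it has a solution within $O(\varepsilon)$ of the root $\varphi_*\in(0,\pi/2)$ of the left side.

Thus $E=e^{i\varphi}Q+O(\varepsilon)$ uniformly. The maximum principle gives $V=Q^2+O(\varepsilon)$ uniformly, and the field equation bounds $\Delta E$ and $\nabla E$.

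**Spectrum.** Perturbations $(y,v)$ of $(E,V)$ satisfy

$$
\begin{aligned}
y_t&=-\tfrac i\varepsilon[\mathcal Hy-(1-i\varepsilon a\sigma)Ev],\\
v_t&=\gamma[(D\Delta-1-\sigma|E|^2)v+2(1-\sigma V)\operatorname{Re}(\bar Ey)].
\end{aligned}\tag{3}
$$

Define

$$Kv=(1-i\varepsilon a\sigma)\mathcal H^{-1}(Ev),\qquad Tv=(D\Delta-1-\sigma|E|^2)v+2(1-\sigma V)\operatorname{Re}(\bar EKv).$$

Since $\ell-a\sigma V\ge1$, we have $\|\mathcal H^{-1}\|\le1/\varepsilon$ and $\|K\|+\|K\Delta\|\le C/\varepsilon$. Dropping the $\sigma$ terms costs $O(\sigma/\varepsilon)$, so for real $v$

$$\langle v,Tv\rangle\le(-1+C\varepsilon)\|v\|^2+2\langle Ev,H(H^2+\varepsilon^2\ell^2)^{-1}Ev\rangle .$$

As $H-H_-=O(\varepsilon)$, the operator $H$ has a simple lowest eigenvalue $\eta=O(\varepsilon)$, with real eigenfunction $Q/\|Q\|+O(\varepsilon)$ and a uniform gap above it. Projecting (2) on this eigenfunction gives

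$$\eta=-\varepsilon F\sin\varphi\int Q^3\Big/\int Q^2+O(\varepsilon^2)\le-c\varepsilon .$$

Hence $\eta/(\eta^2+\varepsilon^2\ell^2)\le-c/\varepsilon$, and

$$\langle v,Tv\rangle\le(-1+C\varepsilon)\|v\|^2+\langle v,\mathcal Cv\rangle-\frac c\varepsilon\langle Q^2,v\rangle^2,\qquad \mathcal C=2QH_-^{-1}Q .\tag{4}$$

Here $H_-^{-1}$ is set to zero on $Q$, and $\mathcal C$ is compact.

Suppose $v\perp Q^2$ is an eigenfunction of the compression of $\mathcal C$ to $(Q^2)^\perp$, with eigenvalue $\beta\ge1$. Write $\mathcal Cv=\beta v+tQ^2$ and put $g=H_-^{-1}(Qv)-tQ/2$. Then

$$2Qg=\beta v,\qquad H_-g=(2/\beta)Q^2g,\qquad g\perp Q^3 .$$

It follows that $\langle g,H_+g\rangle=(2/\beta-2)\int Q^2g^2\le0$. But $H_+Q=-2Q^3$, so $g$ is $H_+$-orthogonal to the negative direction $Q$. Since $H_+$ has only one negative eigenvalue, $\beta=1$ and $g\in\ker H_+$.

Let $\Pi$ be the orthogonal projection onto the span of $\partial_1Q^2,\partial_2Q^2$. By compactness there is $c_0\in(0,\frac14]$ such that

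$$\langle v,\mathcal Cv\rangle\le(1-2c_0)\|v\|^2+2c_0\|\Pi v\|^2\qquad(v\perp Q^2).$$

For general $v$, the additional terms are at most $C|\langle Q^2,v\rangle|\,\|v\|$. The last term of (4) absorbs them up to $C\varepsilon\|v\|^2$. Thus

$$\langle v,Tv\rangle\le(-2c_0+C\varepsilon)\|v\|^2+2c_0\|\Pi v\|^2 .\tag{5}$$

Now put $z=y-Kv$. System (3) becomes

$$v_t=\gamma[Tv+2(1-\sigma V)\operatorname{Re}(\bar Ez)],\qquad z_t=-\tfrac i\varepsilon\mathcal Hz-Kv_t,$$

with $\|Kv_t\|\le C\gamma(\varepsilon^{-2}\|v\|+\varepsilon^{-1}\|z\|)$. Therefore

$$\tfrac12\tfrac d{dt}(\|z\|^2+\|v\|^2)\le-\tfrac12\|z\|^2+\gamma\langle v,Tv\rangle+C\gamma^2\varepsilon^{-4}\|v\|^2 .$$

Use (5) and $\gamma\le\varepsilon^5$. In the equivalent Hilbert norm $(\|z\|^2+\|v\|^2)^{1/2}$, with $\Pi$ acting on $v$, we obtain

$$\operatorname{Re}\mathcal L_1\le\gamma(-2c_0+C\varepsilon+2c_0\Pi).$$

Since $\Pi$ has rank two, the spectrum in $\operatorname{Re}\lambda\ge-c_0\gamma$ consists of isolated eigenvalues of finite multiplicity. The two translation modes lie in the kernel. Any further eigenvector or generalized eigenvector, with eigenvalue $\lambda$, spans with them a three-dimensional invariant subspace. Taking the trace on it gives

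$$\operatorname{Re}\lambda\le\gamma(-6c_0+3C\varepsilon+4c_0)<-c_0\gamma .$$

This proves (S1).

**Tails.** In the stationary version of (3) at the background, replace $\Delta$ by a number $z$ with $|z|\le10$. Eliminating $v$ leaves the matrix $(1-z)I-\varepsilon\ell J+O(\varepsilon^2)$. By Rouché's theorem the roots in this disc are $z=1\pm i\varepsilon\ell+O(\varepsilon^2)$. The third root is real. It is not negative, because $\mathcal L_\infty$ is invertible, so it exceeds $10$. This proves (S2), with $\kappa\to1$ as $\varepsilon\to0$.

Suppose (S3) fails along a sequence of parameters with $\varepsilon\to0$. After multiplication by a constant invertible matrix, the offending mode is a pair $(y,v)=O(e^{-1.4r})$ in the first angular harmonic. It solves the stationary version of (3) or its transpose. In both cases

$$|(1-\Delta)y|+|(1-D\Delta)v|\le C(Q+\varepsilon)(|y|+|v|),\qquad \|v\|_\infty\le C\|y\|_\infty .$$

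Normalize $\|y\|_\infty=1$, and let $m=\sup_{r\ge R}e^{1.4r}(|y|+|v|)$, where $R\ge1$.

Because $y$ decays faster than $K_1(r)$, it is given by variation of constants from infinity. The kernel satisfies

$$s\,|I_1(r)K_1(s)-K_1(r)I_1(s)|\le C(s/r)^{1/2}e^{s-r}\qquad(s\ge r\ge1).$$

For $v$ use the maximum principle with the barrier $e^{-1.4r}$. Together these give

$$m\le e^{1.4R}|v(R)|+C(Q(R)+\varepsilon)m .$$

Fix $R$ large. Then $m$ is bounded along the sequence. Since $\Delta y$ is bounded, a subsequence of $y$ converges uniformly to some $y_*\ne0$ with $y_*=O(e^{-1.4r})$.

Pass to the limit in distributions and eliminate $v$. For both the direct and the transposed system, $e^{-i\varphi_*}y_*=y_1+iy_2$ satisfies $H_+y_1=0$ and $H_-y_2=0$. In the first harmonic this forces $y_*$ to be a multiple of $\partial_1Q$, which decays too slowly. This contradiction proves (S3). ∎

## III. Semiconductor resonator soliton clusters

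From now on we fix any parameters for which (1) has a binding soliton. Constants depend only on these parameters and this soliton.

### A. Interaction of two solitons

By partial fractions, the fundamental solution of $-\mathcal L_\infty$ is

$$\mathsf G(x)=\pi^{-1}\operatorname{Re}[BK_0(\mu|x|)]+(2\pi)^{-1}B'K_0(\nu|x|).$$

The matrix $B$ has rank one, because $\mu^2$ is a simple root. Put

$$P=f'(u_0+U)-f'(u_0),\qquad n=f(u_0+U)-f'(u_0)U=O(|U|^2).$$

Then $U=\mathsf G*n$ and $\psi_m=\mathsf G^T*(P^T\psi_m)$.

Estimate these equations in the sup norm with weight $e^{0.99\kappa\min(|x|,R)}$. Outside a fixed disc the coefficients $P$ and $|n|/|U|$ are small, so that part is absorbed, uniformly in $R$. With elliptic regularity, this shows that $U$, $\psi_m$ and all their derivatives are $O(e^{-0.99\kappa|x|})$.

By symmetry $\psi_m(x)=\psi(|x|)x_m/|x|$. Hence $P^T\psi_m=\partial_m\zeta$, with $\zeta$ radial and $O(e^{-1.98\kappa|x|})$. The **pair potential** $W=\zeta^T*U$ satisfies

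$$\langle\psi_m,PU(\cdot-y)\rangle=\partial_{y_m}W(|y|).\tag{6}$$

The next lemma is a rigorous form of the law found in [9].

**Lemma 1.** *$W(r)=\operatorname{Re}[c_*K_0(\mu r)]+O(e^{-1.9\kappa r})$ with $c_*\neq0$. The expansion may be differentiated.*

*Proof.* Let $g$ be smooth and radial, with all derivatives $O(e^{-1.95\kappa r})$. The addition formula for $K_0$ gives

$$K_0(\mu|\cdot|)*g=K_0(\mu r)\int_{|x|<r}I_0(\mu|x|)g+I_0(\mu r)\int_{|x|>r}K_0(\mu|x|)g=\hat gK_0(\mu r)+O(e^{-1.9\kappa r}),$$

also after differentiation. Here $\hat g=\int I_0(\mu|x|)g=\int e^{\mu x_1}g$, which is multiplicative under convolution. The $\nu$ term of $\mathsf G$ contributes only to the error.

Apply this to $U=\mathsf G*n$, to $\psi_m=\partial_m(\mathsf G^T*\zeta)$ and to $W=\zeta^T*\mathsf G*n$. The first two show by (S3) that $B\hat n\ne0$ and $B^T\hat\zeta\ne0$. The third gives $c_*=\pi^{-1}\hat\zeta^TB\hat n$, which is nonzero because $B$ has rank one. ∎

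Since $K_0(\mu r)\sim(\pi/2\mu r)^{1/2}e^{-\mu r}$, the potential has an unbounded sequence of local minima, with gaps tending to $2\pi/|\operatorname{Im}\mu|$. We call the large ones **binding distances**. At such a distance $L$,

$$W'(L)=0,\qquad s:=W''(L)\asymp L^{-1/2}e^{-\kappa L},\qquad |W''|+|W'''|\le Cs\ \text{ on }[L-2,L+2].\tag{7}$$

### B. Arrangement of the solitons

Let $S$ be a nonempty finite subset of the triangular lattice of unit spacing. Consider the unit triangles with all three vertices in $S$. We call $S$ **solid** if these triangles contain every point of $S$, and any two are joined by a chain of them in which consecutive triangles share an edge. Holes of any number and shape are allowed.

For displacements $\xi=(\xi_j)_{j\in S}$, define the stiffness matrix $\Omega$ by

$$\langle\xi,\Omega\xi\rangle=\sum_{\text{unit edges }jk}\big((\xi_j-\xi_k)\cdot e_{jk}\big)^2,$$

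where $e_{jk}$ is the direction of the edge. Let $\Sigma$ be the orthogonal complement of the infinitesimal translations and rotation. The matrix $\Omega$ annihilates these motions and maps into $\Sigma$.

**Lemma 2.** *If $S$ is solid and $|S|\le M$, then $\Omega\ge c_1M^{-4}$ on $\Sigma$, with an absolute constant $c_1>0$.*

*Proof.* For a triangle $\tau$, let $e_\tau^2$ be the sum of its three edge terms. A triangle is infinitesimally rigid, so some infinitesimal rigid motion $m_\tau$ agrees with $\xi$ at its vertices up to $Ce_\tau$.

For adjacent triangles, $m_\tau-m_{\tau'}$ is at most $C(e_\tau+e_{\tau'})$ at two points a unit apart. It is therefore at most $CM(e_\tau+e_{\tau'})$ on all of $S$. There are at most $2M$ triangles. Following a chain from a fixed triangle $\tau_0$ gives

$$|\xi_j-m_{\tau_0}(j)|\le CM\sum_\tau e_\tau\le CM^{3/2}\langle\xi,\Omega\xi\rangle^{1/2}.$$

For $\xi\in\Sigma$ we conclude that $|\xi|^2\le|\xi-m_{\tau_0}|^2\le CM^4\langle\xi,\Omega\xi\rangle$. ∎

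### C. Results and discussions

Let $\|w\|=\|(1-\Delta)w\|_{L^2}$, a norm invariant under Euclidean motions. Put

$$u[S]=u_0+\sum_{x\in S}U(\cdot-Lx).$$

**Theorem.** *Suppose (1) has a binding soliton, as it does for the parameters of the Proposition. There are constants $C_0,q$ such that the following holds for every $M\ge3$, every binding distance $L\ge C_0\ln M$, and every solid $S$ with $|S|\le M$.*

**(a) Existence.** *There is a profile $u_S$, with $\|u_S-u[S]\|\le e^{-\kappa L/3}$, which evolves under (1) by a uniform translation or a uniform rotation. Its solitons move at speeds at most $e^{-4\kappa L/3}$. If $S$ has two distinct mirror axes, $u_S$ is stationary.*

**(b) Stability.** *If $\|u(0)-u[S]\|\le M^{-2q}$, the solution is global and*

$$\operatorname{dist}(u(t),\mathcal O_S)\le M^qe^{-\lambda t}\|u(0)-u_S\|,\qquad \lambda=\tfrac12c_1M^{-4}W''(L).$$

*Here $\mathcal O_S$ is the set of translated and rotated copies of $u_S$.*

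**(c) Switching.** *There are address fields $A_\pm(x,t)$, independent of $S$, which vanish for $|x|\ge L/2$ and for $t\ge C_0\ln M$, with the following property. Let $S'=S\cup\{x_*\}$ also be solid, with $x_*\notin S$ and $|S'|\le M$. Adding $A_+(x-Lx_*,t)$ to $A_{\rm in}$ takes $u_S$ into the neighbourhood of $u[S']$ described in (b). Adding $A_-(x-Lx_*,t)$ takes $u_{S'}$ into that of $u[S]$.*

The proof compares the stiffness of the cluster, at least of order $M^{-4}L^{-1/2}e^{-\kappa L}$, with the non-reciprocal forces, which are at most a power of $M$ times $e^{-1.4\kappa L}$.

We write $\alpha\lesssim\alpha'$ for $\alpha\le CM^p\alpha'$, with constants $C,p$. Plain constants $C$ do not depend on $M$, $L$ or $S$. Put $\delta=e^{-0.95\kappa L}$. The constant $C_0$ is chosen last, so each $e^{-cL}$ below is smaller than every negative power of $M$ that we need.

#### 1. Many solitons at fixed positions

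Call $X=(X_j)_{j\in S}$ *separated* if all $|X_j-X_k|\ge L-1$ for $j\ne k$. Define

$$U_j=U(\cdot-X_j),\qquad u_X=u_0+\sum_jU_j,\qquad R_X=\Gamma\Delta u_X+f(u_X),\qquad \mathcal L_X=\Gamma\Delta+f'(u_X),$$

$$\Phi_X\xi=-\sum_j\xi_j\cdot\nabla U_j,\qquad(\Psi_Xw)_{jm}=\langle\psi_m(\cdot-X_j),w\rangle,\qquad\mathcal V(X)=\sum_{j<k}W(|X_j-X_k|).$$

For separated $X$ we have, also after differentiation in $X$,

$$\|R_X\|+|\Psi_X\Phi_X-I|+\|\Psi_X\mathcal L_X\|_{L^2\to\mathbb R^{2|S|}}\lesssim\delta,\qquad|\Psi_XR_X+\nabla\mathcal V|\lesssim\delta^{3/2}.\tag{8}$$

Indeed, each $u_0+U_j$ is stationary and $f$ is cubic. So $R_X$ is a sum of at most $CM^3$ monomials, each involving two different centres. The same holds for $\mathcal L_X^*\psi_m(\cdot-X_j)$ and for the off-diagonal integrands of $\Psi_X\Phi_X$. Each such product is $O(\delta)$.

In the $j$-th component of $\Psi_XR_X$, the monomials with exactly one factor centred away from $X_j$ sum to $-\nabla_{X_j}\mathcal V$, by (6). Every other integrand is of one of two kinds:

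- It has two factors at $X_j$ and two at some $X_k$. Then it contributes $O(\delta^2)$.
- It involves three different centres. The sum of the distances from any point to them is at least $3(L-1)/2$, so it contributes $O(\delta^{3/2})$.

This proves (8). The same overlap estimates bound $\Phi_X$ and $\Psi_X$ as operators, and $u_X$ with its derivatives pointwise, by plain constants.

**Lemma 3.** *For separated $X$, the operator $\mathcal A_X=\mathcal L_X-\Phi_X\Psi_X$ satisfies $\|e^{t\mathcal A_X}\|_{H^2\to H^2}\le Ce^{-\omega t}$.*

*Proof.* Let $(\lambda-\mathcal A_X)w=g$ with $\operatorname{Re}\lambda\ge-\omega$. Write $w=(y,v)$ for the field and carrier parts. Norms in this proof are in $L^2$ unless marked.

*Large $|\lambda|$.* Applying $\Psi_X$ gives $|\Psi_Xw|\le C(\|w\|+\|g\|)/|\lambda|$. The resolvent bound for $\gamma d\Delta$ gives the same estimate for $\|v\|$.

The soliton has $N\le1$, by the maximum principle for $(1+|A|^2-d\Delta)(1-N)=1$. Hence the field damping $1+a(1-N)$ at $u_X$ is at least $3/4$. The other terms acting on $y$ in the field part of $\mathcal L_X$ are skew-adjoint. Pairing the field equation with $y$ therefore gives

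$$\|y\|\le C(\|v\|+|\Psi_Xw|+\|g\|).$$

So $\|w\|\le C\|g\|$ for $|\lambda|\ge\Lambda$, with $\Lambda$ a plain constant.

*Bounded $|\lambda|$.* Choose a partition $\eta_0^2+\sum_j\eta_j^2=1$. Here $\eta_j=1$ within distance $L/5$ of $X_j$, $\eta_j=0$ beyond $2L/5$, and all first and second derivatives are $O(1/L)$.

Let $\mathcal A_0=\mathcal L_\infty$, and let $\mathcal A_j$ be the operator $\mathcal A$ for the single soliton at $X_j$. In $\mathcal A_j$ the translation eigenvalue is moved to $-1$. By (S1), the resolvents of $\mathcal A_0$ and $\mathcal A_j$ are bounded from $L^2$ to $H^2$ on the compact set $\operatorname{Re}\lambda\ge-\omega$, $|\lambda|\le\Lambda$. Moreover

$$(\lambda-\mathcal A_j)\eta_jw=\eta_jg-[\Gamma\Delta,\eta_j]w+r_j,\qquad\|r_j\|\lesssim e^{-cL}\|w\| .$$

At most two supports overlap at any point. Summing the squares gives

$$\|w\|_{H^1}\le C\|g\|+CL^{-1}\|w\|_{H^1},$$

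and hence $\|w\|\le C\|g\|$.

Large real $\lambda$ belong to the resolvent set. The uniform estimate then extends the resolvent to the whole half-plane. Also $\|e^{t\mathcal A_X}\|\le e^{Ct}$.

We now use [18, Prop. 2.1]. On a Hilbert space, if $\|e^{t\mathcal A}\|\le e^{C_1t}$ and $\|(\lambda-\mathcal A)^{-1}\|\le C_2$ for $\operatorname{Re}\lambda\ge-\omega$, then

$$\|e^{t\mathcal A}\|\le[1+2(C_1+\omega)C_2]e^{-\omega t}.$$

This proves the claim in $L^2$. The graph norm of $\mathcal A_X$ is uniformly equivalent to the $H^2$ norm, so it also holds in $H^2$. ∎

#### 2. Slow motion of the positions

By (8) and the implicit function theorem, a state within a sufficiently high negative power of $M$ of $u_{X^\circ}$, where $X^\circ$ has pair distances at least $L-\frac14$, can be written locally uniquely as

$$u=u_X+w,\qquad\Psi_Xw=0 .$$

The map $u\mapsto(X,w)$ has Lipschitz constant $\lesssim1$.

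Put $\mathcal N_X(w)=f(u_X+w)-f(u_X)-f'(u_X)w$. Differentiating the constraint gives

$$
\begin{aligned}
\dot X&=g(X,w):=[\Psi_X\Phi_X-(D_X\Psi_X)(\cdot)w]^{-1}\Psi_X(R_X+\mathcal L_Xw+\mathcal N_X(w)),\\
\dot w&=\mathcal A_Xw+r(X,w),\qquad r:=R_X+\mathcal N_X(w)-\Phi_Xg .
\end{aligned}\tag{9}
$$

Conversely, a solution of (9) with $\Psi_Xw\equiv0$ gives a solution of (1).

We study (9) without the constraint, for $\|w\|\le\rho=M^{-q_1}$ with $q_1$ large. By (8),

$$
\begin{gathered}
|g|+\|r\|\lesssim\delta+\|w\|^2,\qquad\|Dg\|+\|Dr\|\lesssim\delta+\|w\|,\\
|g+\nabla\mathcal V|+|D_X(g+\nabla\mathcal V)|\lesssim\delta^{3/2}+\delta\|w\|+\|w\|^2 .
\end{gathered}\tag{10}
$$

Multiply $g$ and $r$ by a Lipschitz cutoff $\chi(X)$ depending on the least pair distance. It equals $1$ when that distance is at least $L-\frac12$, and $0$ when it is at most $L-1$. The modified system is equivariant under Euclidean motions, including reflections, and under relabelling.

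**Lemma 4.** *The modified system has an equivariant invariant graph $w=h(X)$ with $\sup\|h\|+\operatorname{Lip}h\lesssim\delta$. A solution with $\chi(X(0))>0$ and $\|w(0)\|\le\rho/C$ keeps $\|w\|\le\rho$, and $z(t)=\|w-h(X)\|$ satisfies $z(t)\le Ce^{-\omega t/4}z(0)$.*

*Proof.* We use the Lyapunov–Perron method as in [19], tracking the dependence on $M$. Let $\beta$ denote quantities $\lesssim\delta+\rho$; these are as small as we wish. For all $X,Y$ we have $\|\mathcal A_X-\mathcal A_Y\|_{H^2\to H^2}\lesssim|X-Y|$. A trajectory starting in $\{\chi>0\}$ remains there in both time directions.

Let $w$ solve $\dot w=\mathcal A_{X(t)}w$ along a separated path with $|\dot X|\le\beta$. Freeze the operator at the final time $t$ and use Lemma 3:

$$\|w(t)\|\le Ce^{-\omega(t-\tau)}\|w(\tau)\|+\beta\int_\tau^t(t-t')e^{-\omega(t-t')}\|w(t')\|\,dt' .$$

Hence the evolution operator obeys

$$\|\mathcal U(t,\tau)\|\le Ce^{-\omega(t-\tau)/2}.\tag{11}$$

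Consider maps $h$ that vanish on $\{\chi=0\}$, with $\operatorname{Lip}h\le1$ and $\sup\|h\|\le M^{q_2}\delta$. Solve $\dot X=\chi g(X,h(X))$ with $X(0)=X_0$, and set

$$(\mathcal Th)(X_0)=\int_{-\infty}^0\mathcal U(0,\tau)\,(\chi r)\big(X(\tau),h(X(\tau))\big)\,d\tau ,$$

with value zero if $\chi(X_0)=0$. By (10) and (11), $\|\mathcal Th\|\le M^{q_2}\delta$ for a suitable constant $q_2$.

Trajectories $X,Y$ belonging to two maps $h,\tilde h$ satisfy

$$|X(\tau)-Y(\tau)|\le e^{\beta|\tau|}\big(|X_0-Y_0|+\sup\|h-\tilde h\|\big).$$

Subtract the two $w$-equations and use (11) along a path with $\chi>0$. The forcing is $\lesssim\delta(|X-Y|+\sup\|h-\tilde h\|)$, so

$$\|(\mathcal Th)(X_0)-(\mathcal T\tilde h)(Y_0)\|\lesssim\delta\big(|X_0-Y_0|+\sup\|h-\tilde h\|\big).$$

Thus $\mathcal T$ is a contraction of this class. Its fixed point is invariant and has the stated bounds. It is equivariant by uniqueness.

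The bound $\|w\|\le\rho$ follows from (10) and (11). For attraction, fix $t$ and let $Y$ be the trajectory on the graph with $Y(t)=X(t)$. Backward Gronwall gives

$$|X(\tau)-Y(\tau)|\le\beta\int_\tau^te^{\beta(t'-\tau)}z(t')\,dt' .$$

The difference $w-h(Y)$ solves the linear equation along $X$, with forcing at most $\beta(z+|X-Y|)$. Its norm at time $t$ is $z(t)$, and at time $0$ it is at most $z(0)+|X(0)-Y(0)|$. Using (11) and exchanging the integrals, we find

$$z(t)\le Ce^{-\omega t/2}z(0)+\beta\int_0^te^{-\omega(t-\tau)/2}z(\tau)\,d\tau .$$

Gronwall's inequality completes the proof. ∎

Put $G(X)=g(X,h(X))$. Where $\chi=1$, Lemma 4 and (10) give

$$|G+\nabla\mathcal V|\lesssim\delta^{3/2},\qquad\operatorname{Lip}_{\rm loc}(G+\nabla\mathcal V)\lesssim\delta^{3/2},\qquad|\dot X-G(X)|\lesssim z(t).\tag{12}$$

#### 3. Locking of the shape

We prove (a) and (b). Put $X^0=LS$, with the origin at its centroid. A configuration near the Euclidean orbit of $X^0$ is a translated and rotated copy of $X^0+\xi$, with $\xi\in\Sigma$ small. By equivariance and (12),

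$$\dot\xi=\Pi_\xi G(X^0+\xi)+\mathcal E(t),\qquad|\mathcal E(t)|\lesssim z(t).$$

Here $\Pi_\xi$ projects onto $\Sigma$ along the infinitesimal rigid motions of $X^0+\xi$. It subtracts from a vector $Y$ its mean and the rotation

$$\frac{\langle JX^0,Y\rangle}{\langle X^0,X^0+\xi\rangle}\,J(X^0+\xi).$$

So $\Pi_\xi$ and its derivative are bounded for $|\xi|\le\frac18$, and there $\chi=1$.

Solitons that are not lattice neighbours are at least $\sqrt3L-2$ apart. Their contribution to $\nabla\mathcal V$ and its derivative is $\lesssim\delta^{3/2}$. By (7), the neighbour terms have zero gradient at $X^0$, Hessian $s\Omega$, and third derivatives $\lesssim s$. Hence

$$\Pi_\xi G(X^0+\xi)=-s\Omega\xi+\mathcal R(\xi),\qquad|\mathcal R(0)|\lesssim\delta^{3/2},\qquad\operatorname{Lip}_{|\xi|\le\varrho}\mathcal R\lesssim s\varrho+\delta^{3/2}.$$

By Lemma 2, $s\Omega\ge2\lambda$ on $\Sigma$. By (7), $\delta^{3/2}/s\le Ce^{-0.4\kappa L}$. Choose $\varrho=M^{-q_3}$ with $q_3$ large, and then $C_0$ large. This gives

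$$\operatorname{Lip}\mathcal R\le\lambda,\qquad|\mathcal R(0)|\le\lambda\varrho,\qquad\lambda\le\omega/8 .$$

So $(s\Omega)^{-1}\mathcal R$ is a contraction of the ball $|\xi|\le\varrho$. Its unique fixed point satisfies $|\xi_*|\lesssim e^{-0.4\kappa L}$. Moreover

$$\frac d{dt}|\xi-\xi_*|\le-\lambda|\xi-\xi_*|+|\mathcal E(t)|,$$

and with Lemma 4,

$$|\xi(t)-\xi_*|+z(t)\lesssim e^{-\lambda t}\big(|\xi(0)-\xi_*|+z(0)\big).\tag{13}$$

If $\|u(0)-u[S]\|\le M^{-2q}$ with $q$ large, (13) and Lemma 4 keep the solution strictly inside the region where $|\xi|\le\varrho$, $\|w\|\le\rho$ and $\chi=1$. By continuation it is global and (13) holds for all time.

Put $X_*=X^0+\xi_*$ and $u_S=u_{X_*}+h(X_*)$. Estimate (13), equivariance and the Lipschitz bound on $h$ give

$$\operatorname{dist}(u(t),\mathcal O_S)\lesssim|\xi(t)-\xi_*|+z(t).$$

Along the solution starting at $u[S]$ we have $\Psi_Xw=0$. The quantity $|\Psi_Xw|$ is continuous and invariant under Euclidean motions. Letting $t\to\infty$ therefore gives $\Psi_{X_*}h(X_*)=0$. Thus $(X_*,h(X_*))$ are the coordinates of $u_S$, and $|\xi(0)-\xi_*|+z(0)\lesssim\|u(0)-u_S\|$. This proves (b).

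Since $\Pi_{\xi_*}G(X_*)=0$, the vector $G(X_*)$ is an infinitesimal rigid motion. By equivariance, the trajectory through $(X_*,h(X_*))$ is the corresponding uniform translation or rotation. It satisfies the constraint, so it solves (1). The estimates

$$\|u_S-u[S]\|\lesssim|\xi_*|+\delta,\qquad|G(X_*)|\lesssim s|\xi_*|+\delta^{3/2}\lesssim\delta^{3/2}$$

give the bounds in (a).

Finally, $\xi_*$ is unique, so $X_*$ and $G(X_*)$ inherit every symmetry of $S$. An infinitesimal rigid motion invariant under two reflections with distinct intersecting axes is zero. This completes (a).

#### 4. Writing and erasing

We prove (c). Let $(A_0,N_0)$ be the background and $(A_1,N_1)$ the soliton. Prescribe the field

$$A=A_0+\vartheta(t)(A_1-A_0).$$

For writing, $\vartheta$ rises smoothly from $0$ to $1$ on $[0,1]$ and then stays constant. For erasing, it falls from $1$ to $0$. Solve the carrier equation with this field, starting from $N_0$ or $N_1$ respectively. Define the address field as the remainder in the field equation. This gives an exact solution $u_0+\tilde U(t)$ of the addressed resonator.

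For $t\ge1$ the carrier equation is linear and autonomous. Its generator $\gamma(d\Delta-1-|A|^2)$ is self-adjoint and at most $-\gamma$. So $\tilde U(t)$ is bounded in $H^2$, and tends to its target, $U$ or $0$, like $e^{-\gamma t}$.

In $H^2$ with weight $\exp(\frac\kappa2\sqrt{1+|x|^2})$, both $\tilde U$ and the address field are at most $Ce^{Ct}$, by Gronwall's inequality for the carrier equation. Define $A_\pm$ by cutting the address field off smoothly between radii $L/2-1$ and $L/2$, and ending it at $t_0=C_3\ln M$.

On $[0,t_0]$, the function $u[S]+\tilde U(\cdot-Lx_*,t)$ solves the addressed equation with an $H^2$ error $\lesssim e^{Ct_0-\kappa L/4}$. By (a), its initial value differs from the true one by at most $e^{-\kappa L/3}$.

On the unit $H^2$ ball around this function, $f$ has a Lipschitz constant independent of $M$. Gronwall's inequality then shows that, at time $t_0$, the true solution is within

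$$Ce^{-\gamma t_0}+CM^pe^{C't_0-\kappa L/4}$$

of the target $u[S']$ or $u[S]$. Choose first $C_3$ and then $C_0\ge C_3$ so that this is at most $M^{-2q}$. The Theorem is proved. ∎

#### 5. Storage capacity

Take a regular hexagonal patch of $M$ sites. As storage sites choose the points of a sublattice of spacing $\sqrt7$ that lie at least two rows from the boundary. Their number is $n_b=M/7-O(\sqrt M)$.

Deleting a storage site removes the hexagon of six triangles around it. These closed hexagons are pairwise disjoint and lie in the interior of the patch. Their complement is therefore connected, and every remaining site belongs to a remaining triangle. So all $2^{n_b}$ choices of vacancies are solid.

The profile $u_S$ locates its solitons to within a bounded distance, while $L$ is large. It therefore determines the neighbour relations, and hence $S$, up to the six rotations of the patch. Take the first binding distance above $C_0\ln M$. The patch then has area $\mathbb A\asymp M\ln^2M$, and we obtain the following.

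**Corollary.** *At one fixed set of parameters and with a plane-wave drive, Eq. (1) has at least $2^{n_b}/6$ asymptotically stable states that are distinct up to translation and rotation, where*

$$n_b=M/7-O(\sqrt M)\ge c\,\mathbb A/\ln^2\mathbb A$$

*for large $M$. Each bit can be written or erased without changing the others, and is retained for all time.*

If the cluster must be at rest, use the sublattice of spacing $3$ and vacancy sets symmetric in two perpendicular axes. This gives $2^{M/36-O(\sqrt M)}$ stationary stable states.

## IV. Conclusion

The stable vacancies found in [1,2] for a few examples have a general counterpart in the same model. Every finite, edge-connected hexagonal arrangement is an attractor, and its sites can be switched individually as long as it stays edge-connected. The non-reciprocal forces can move such a cluster as a whole, but they cannot change its arrangement once the spacing exceeds a constant times $\ln M$.

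The result has three limits. We have verified (S1)–(S3) only for bright solitons in the regime of the Proposition; the Theorem applies to dark solitons wherever these conditions hold. The clusters are widely spaced, unlike the densely packed arrays observed in [1], and we do not know whether the factor $\ln M$ is necessary. Heating of the material is not part of Eq. (1).
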